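\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\str}{str}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Exact Number of Minimally Intersecting Filling Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(g)$ be the number of mapping class group orbits of minimally intersecting filling pairs on a closed oriented surface of genus $g$. We give an explicit formula for $N(g)$ in every genus $g\geq 3$, by expressing the count as a Gaussian integral over $2\times 2$ supermatrices. We deduce that $N(g)$ is asymptotic to $2^{2g-4}(2g-4)!$, with relative error at most $5/(2g-1)$. This closes the gap between the bounds of Aougab--Huang and Aougab--Menasco--Nieland. Finally, we show that the filling pair function on moduli space has exactly $N(g)$ global minima.
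\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\geq 3$, and write $\Mod(S_g)$ for its group of orientation preserving mapping classes. Two simple closed curves in minimal position form a \textit{filling pair} if they cut $S_g$ into disks. The least possible intersection number of such a pair is $2g-1$, and it is attained precisely when there is one disk \cite[\S2]{AH}. These pairs are called \textit{minimally intersecting}. Let $N(g)$ be the number of $\Mod(S_g)$-orbits of unordered minimally intersecting filling pairs.

Our first result determines the growth of $N(g)$:

\begin{theorem}\label{thm:1}
For every $g\geq 3$,
\[ \Bigl(1-\frac{5}{2g-1}\Bigr)\,2^{2g-4}(2g-4)!\;\leq\; N(g)\;\leq\; 2^{2g-4}(2g-4)!. \]
Moreover, $N(g)=2^{2g-4}(2g-4)!\,\bigl(1-\frac{5}{2g-1}+O(g^{-2})\bigr)$.
\end{theorem}

For comparison, Theorem 1.1 of Aougab--Huang \cite{AH} gives a lower bound of order $3^{g/2}/g^2$ and the upper bound $2^{2g-2}(4g-5)(2g-3)!$. Aougab--Menasco--Nieland \cite{AMN} raised the lower bound to $(g-2)!$ for odd $g$ and $(g-5)(g-3)!$ for even $g$. By Theorem \ref{thm:1}, these lower bounds are $N(g)^{1/2+o(1)}$, and the upper bound is too large by a factor asymptotic to $32g^2$.

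Several related counts have been studied. Chang \cite{Chang} bounds the number of pairs whose crossings all have the same sign. Mondal \cite{Mon} finds the asymptotic number of minimally intersecting filling systems, in which the curves are arbitrary in number and need not be simple. Delecroix--Goujard--Zograf--Zorich \cite{DGZZ} count pairs on a fixed surface as the intersection number tends to infinity.

Theorem \ref{thm:1} is a consequence of an exact formula. For integers $j,k,l\geq 0$, put
\[ c(j,k,l)=(-1)^{k+l}\,4^j\binom{2j+k+l}{j}\frac{(2k)!\,(j+k)!}{k!}\cdot\frac{(2l)!\,(j+l)!}{l!}, \]
and let $\epsilon_{kl}$ be $1$ if $kl>0$ and $0$ otherwise. For positive integers $h,m,r$, define
\begin{align*}
M_h&=4^h(2h)!-\sum_{j+k+l=h}\Bigl(\frac{2j}{h+j}+\epsilon_{kl}\Bigr)c(j,k,l),\\
K_m&=2^{2m-1}(2m)!-2\sum_{j+k+l=m-1}(2j+2k+1)(2j+2l+1)\,c(j,k,l)
 -\sum_{j+k+l=m}\frac{m\,\epsilon_{kl}}{m+j}\,c(j,k,l),\\
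L_r&=\frac{(4r)!}{(2r)!}-\frac{2}{(2r)!}\sum_{j+k=r-1}(-1)^k(k+1)(2k)!\binom{r}{j}(2r+2j)!\,(2r+6j+3),
\end{align*}
where all indices of summation are nonnegative. Set $K_x=L_x=0$ if $x$ is not an integer.

\begin{theorem}\label{thm:2}
For every $g\geq 3$,
\[ N(g)=\frac{M_{g-1}}{8g-4}+2^{g-3}K_{(g-1)/2}+2^{(g-3)/2}L_{(g-1)/4}. \]
\end{theorem}

The last two terms account for pairs with symmetries, and they vanish in even genus. For $g=5$ we have $M_4=922752$, $K_2=68$ and $L_1=2$. The first values are as follows.
\[
\begin{array}{c|ccccc}
g&3&4&5&6&7\\ \hline
N(g)&5&168&25908&6367680&2484955968
\end{array}
\]
To our recollection, the values $5$ and $168$ were found by computer in work of Nieland \cite{Nie}; the proofs do not use them. Note also that $M_1=0$, in agreement with the absence of a filling pair with three crossings in genus two \cite{AH}.

Let $\mathcal{M}_g$ be the moduli space of hyperbolic metrics on $S_g$, up to orientation preserving isometry. The \textit{filling pair function} $\mathcal{F}_g:\mathcal{M}_g\to\mathbb{R}$ of \cite{AH} records the least total length of a minimally intersecting filling pair. Aougab and Huang proved that for large $g$, its set $\mathcal{B}_g$ of global minima has at least $N(g)/(84(g-1))$ elements. A refinement of their argument shows that the theorems above count these minima as well:

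\begin{theorem}\label{thm:3}
For every $g\geq 3$, $|\mathcal{B}_g|=N(g)$.
\end{theorem}

The difficulty in Theorem \ref{thm:2} is that, once the first curve is fixed, two connectivity conditions must hold together: the second curve must be connected, and so must the complement of the pair. We impose the first by giving each component a weight $\nu$ and extracting the coefficient of $\nu$, as in the matrix model for meanders of Di Francesco--Golinelli--Guitter \cite{DGG}. We impose the second by using supermatrices for which the identity has supertrace zero, so that a graph with an unmarked face has weight zero. The graphical expansion of supermatrix integrals is standard (see Desrosiers--Eynard \cite{DE}). The point here is that $2\times2$ matrices suffice, and that the resulting integral can be evaluated.

\textbf{Organization of paper.} Section 2 reduces the computation of $N(g)$ to three counts of labeled graphs. These are carried out in section 3, which proves Theorem \ref{thm:2}. Theorems \ref{thm:1} and \ref{thm:3} are proved in sections 4 and 5.

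\section{Filling Pairs and Their Symmetries}

In this section we pass from orbits to labeled graphs. Throughout, $h=g-1$ and $n=2g-1=2h+1$.

A \textit{ribbon graph} is a graph with a cyclic order on the half-edges at each vertex. It thickens to an oriented surface, whose boundary components are its \textit{faces}. Capping off the faces gives a closed oriented surface, so
\begin{equation}\label{eq:parity}
\#\text{vertices}-\#\text{edges}+\#\text{faces}\quad\text{is even.}
\end{equation}
We count ribbon graphs up to isomorphisms preserving the cyclic orders and any specified labels or orientations.

A \textit{filling graph} is a ribbon graph with one face which is the union of two simple closed curves crossing transversally at $n$ points. It caps off to $S_g$. The two curves are nonseparating and bound no bigon, so they form a minimally intersecting filling pair. The minimal position of a pair of non-isotopic curves is unique up to ambient isotopy \cite[Lemma 2.9]{FM}. Hence $N(g)$ is the number of filling graphs.

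We will use three auxiliary counts.
\begin{enumerate}
\item $M_h^*$ is the number of filling graphs with a distinguished half-edge, called the \textit{root}.
\item An \textit{arc pair} is a ribbon graph formed by a first and a second oriented simple arc, which have four distinct endpoints and cross transversally in their interiors. It is \textit{good} if it has exactly two faces and the two initial points lie in different faces. Equivalently, identifying the initial points gives a graph with one face. $K_m^*$ is the number of good arc pairs with $2m$ crossings.
\item An \textit{immersed arc} is a ribbon graph formed by one oriented arc with transverse double points in its interior. $L_r^*$ is the number of immersed arcs with $2r$ double points and one face.
\end{enumerate}
An arc pair with $e$ crossings is specified by the order in which the second arc visits them and by their signs, so there are $2^e e!$ arc pairs. By \eqref{eq:parity}, the number of faces of each is congruent to $e$ modulo $2$. An immersed arc with $e$ double points is specified by a pairing of its $2e$ successive passages through them, and a sign for each pair. Its number of faces is congruent to $e+1$. In particular $K_x^*=L_x^*=0$ unless $x$ is an integer.

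\begin{lemma}\label{lm:aut}
The automorphism group of a filling graph $\Gamma=\alpha\cup\beta$ is cyclic of order $1$, $2$ or $4$. An automorphism of order $2$ preserves each curve and has four fixed points on $S_g$: a vertex $o$, the midpoint of one edge of each curve, and the center of the face. An automorphism of order $4$ is a quarter turn about $o$.
\end{lemma}

\begin{proof}
Present $S_g$ as a regular $4n$-gon with its sides identified. Then $\Aut(\Gamma)$ is the group of rotations respecting the identifications, so it is cyclic of order dividing $4n$.

Suppose it contains an element of odd prime order. Stabilizers of points of $\Gamma$ have order dividing $4$, so this element fixes only the center of the polygon. The quotient map is then a cyclic cover of a closed oriented surface with exactly one branch point. This is impossible, since a loop around that point is null-homologous in its complement. As $n$ is odd, $|\Aut(\Gamma)|$ divides $4$.

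The sides of the polygon alternate between $\alpha$ and $\beta$. An involution shifts them by $2n$ places, so it preserves each curve. It acts nontrivially on each of these cycles of odd length, hence as a reflection fixing one vertex and one edge midpoint. Every vertex lies on both curves, so there is a single fixed vertex $o$. An automorphism of order $4$ commutes with its square, and so it also fixes $o$.
\end{proof}

\begin{lemma}\label{lm:orbits}
We have
\[ N(g)=\frac{M_h^*}{4n}+2^{h-2}K^*_{h/2}+2^{h/2-1}L^*_{h/4}. \]
\end{lemma}

\begin{proof}
Let $N_i$ be the number of filling graphs with exactly $i$ automorphisms. Automorphisms act freely on the $4n$ half-edges, so $M_h^*/(4n)=N_1+N_2/2+N_4/4$. Therefore
\begin{equation}\label{eq:orbits}
N(g)=\frac{M_h^*}{4n}+\frac{2N_2+N_4}{4}+\frac{N_4}{2},
\end{equation}
and it suffices to prove
\begin{equation}\label{eq:covers}
2N_2+N_4=2^hK^*_{h/2},\qquad N_4=2^{h/2}L^*_{h/4}.
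\end{equation}

\textbf{Order 2.} The number $2N_2+N_4$ counts filling graphs which have an involution and are rooted at its fixed vertex $o$. By Lemma \ref{lm:aut}, the quotient graph has one face and consists of two simple arcs which start at the image of $o$ and cross $h$ times. Declaring the arc containing the root to be first, we get a good arc pair. The quotient surface has genus $h/2$.

Conversely, take a good arc pair with $h$ crossings, identify its initial points and cap off the face. There are $2^h$ double covers branched exactly over the common initial point, the two terminal points and the center of the face. In each of them, the arcs lift to two simple closed curves with $2h+1$ crossings, and the face lifts to one disk. The deck transformation exchanges the two possible roots. An isomorphism between two of these rooted graphs commutes with the involutions and induces the identity of the arc pair, so it is an equivalence of covers. This proves the first identity.

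\textbf{Order 4.} Identify the group with $\mathbb{Z}/4$ by sending the counterclockwise quarter turn at $o$ to $1$. It cyclically permutes the four halves of $\alpha$ and $\beta$ issuing from $o$. The quotient graph is therefore an immersed arc with one face and $(n-1)/4=h/2$ double points, starting at the image of $o$.

Conversely, fix such an arc and cap off its face. We must choose a $\mathbb{Z}/4$-cover, branched over the two endpoints and the center of the face, with monodromy $1$ at the initial point and $2$ at the terminal point. For each double point $x$, let $\ell_x$ be the loop following the arc between its two visits to $x$. The $\ell_x$, together with small loops around the endpoints, form a basis for the first homology of the thrice punctured surface. So the monodromies $\phi(\ell_x)\in\mathbb{Z}/4$ may be chosen freely, and they determine the cover. The monodromy at the center is $-1-2=1$, so the face lifts to one disk.

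Index the four lifts of the arc by $\mathbb{Z}/4$. Lifts $i$ and $i+2$ join to form a closed curve, and over $x$ two lifts cross when their indices differ by $\phi(\ell_x)$. The two closed curves are thus simple exactly when every $\phi(\ell_x)$ is odd. This leaves $2^{h/2}$ covers, and as before they give distinct filling graphs.
\end{proof}

\section{Counting Graphs with One Face}

In this section we show that $M_h^*=M_h$, $K_m^*=K_m$ and $L_r^*=L_r$. Together with Lemma \ref{lm:orbits}, this proves Theorem \ref{thm:2}. We write $(x)_i=x(x+1)\cdots(x+i-1)$, and $[f]_d$ for the homogeneous part of degree $d$ of a formal power series $f$.

\subsection{Gaussian Supermatrices}

Our variables are either \textit{even} or \textit{odd}. Even variables commute with everything, and odd variables anticommute with each other. A family of variables is made \textit{Gaussian} by prescribing covariances $\langle zz'\rangle$ and defining the expectation of a monomial by Wick's rule. That is, we sum over all pairings of its factors the product of the covariances, with the sign incurred by bringing paired factors together. Independent families have zero mutual covariance, and their expectations may be taken one at a time.

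A \textit{supermatrix} is a $2\times 2$ matrix $Z$ with even diagonal entries and odd off-diagonal entries. The \textit{supertrace} $\str Z=Z_{11}-Z_{22}$ satisfies $\str(XY)=\str(YX)$. For $E=\mathrm{diag}(1,0)$ and $E'=\mathrm{diag}(0,1)$ we have
\[ \str I=0,\qquad \str E=1,\qquad \str E'=-1,\qquad EE'=0. \]
A \textit{Gaussian supermatrix} is
\[ H=\begin{pmatrix}x&\psi\\ \bar\psi&y\end{pmatrix},\qquad \langle x^2\rangle=\langle\bar\psi\psi\rangle=1,\quad \langle y^2\rangle=\langle\psi\bar\psi\rangle=-1, \]
with all other covariances zero. For a supermatrix $Y$ not involving $H$, multiplying out gives
\begin{equation}\label{eq:rules}
\langle H\str(HY)\rangle=Y,\qquad \langle HYH\rangle=(\str Y)I.
\end{equation}

\begin{lemma}\label{lm:faces}
Place independent Gaussian supermatrices on the edges of a ribbon graph, and diagonal numerical matrices in its corners. At each vertex, take the supertrace of the product of the surrounding matrices in cyclic order. The expectation of the product of these supertraces is
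\[ \prod_{\text{faces }f}\str\bigl(\text{product of the matrices in the corners of }f\bigr). \]
\end{lemma}

\begin{proof}
Take the expectation over the matrix $H$ on one edge. By \eqref{eq:rules},
\[ \langle\str(HX)\str(HY)\rangle=\str(XY),\qquad \langle\str(HXHY)\rangle=\str X\,\str Y. \]
Thus an edge with distinct ends is contracted, while a loop is removed and its vertex is split in two. In both cases, the corners joined by each side of the edge are merged. This changes neither the set of faces nor the product of the matrices in a face. When no edges remain, each face is an isolated vertex, and the statement is immediate.
\end{proof}

In our applications, corners carry the identity unless otherwise stated.

\subsection{The Three Counts as Expectations}

Take even variables $a,b,u,v$ and odd variables $\theta,\bar\theta,\eta,\bar\eta$, all of degree one. Define an operator $T$ on supermatrices by
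\begin{equation}\label{eq:T}
Z=\begin{pmatrix}p&\kappa\\ \lambda&q\end{pmatrix}\longmapsto
TZ=\begin{pmatrix}ap-\bar\theta\kappa+\theta\lambda+uq&\theta p+v\kappa+\eta q\\ \bar\theta p+v\lambda+\bar\eta q&-up+\bar\eta\kappa-\eta\lambda+bq\end{pmatrix},
\end{equation}
and let $F_t=(T^tE)_{11}$. This is a homogeneous polynomial of degree $t$. We will apply two linear functionals to it.

For the first, let $H_1,\dots,H_\nu$ be independent Gaussian supermatrices, and substitute
\begin{equation}\label{eq:subst}
\begin{aligned}
a&=\sum x_i^2,& b&=\sum y_i^2,& u&=\sum\psi_i\bar\psi_i,& v&=\sum x_iy_i,\\
\theta&=\sum x_i\psi_i,&\bar\theta&=\sum x_i\bar\psi_i,&\eta&=\sum y_i\psi_i,&\bar\eta&=\sum y_i\bar\psi_i.
\end{aligned}
\end{equation}
Under this substitution, $TZ=\sum_i H_iZH_i$. By Wick's rule, the expectation of a polynomial $f$ in the eight variables is a polynomial in $\nu$, and it is divisible by $\nu$ if $f$ has no constant term. Let $\cE(f)$ be its coefficient of $\nu^1$.

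For the second, regard the eight variables themselves as Gaussian, with
\[ \langle a^2\rangle=2,\qquad\langle b^2\rangle=-2,\qquad\langle uv\rangle=1,\qquad\langle\theta\bar\theta\rangle=\langle\eta\bar\eta\rangle=-1, \]
and with zero covariance for all other pairs. Call this expectation $\cE'$.

\begin{lemma}\label{lm:three}
For positive integers $h,m,r$,
\[ M_h^*=\cE(F_{2h+1}),\qquad K_m^*=\tfrac12\,\cE\bigl((a-b)F_{2m}\bigr),\qquad L_r^*=\cE'(F_{4r}). \]
\end{lemma}

\begin{proof}
\textbf{Rooted filling graphs.} Under \eqref{eq:subst},
\[ F_n=\sum_{i_1,\dots,i_n}\str(EH_{i_1}\cdots H_{i_n})\,\str(EH_{i_n}\cdots H_{i_1}). \]
The root of a filling graph selects a curve $\alpha$, orients it, and numbers its crossings from $1$ to $n$. The rest of the graph is given by a matching of the $2n$ half-edges transverse to $\alpha$. An arbitrary matching yields a multicurve $\beta$. Cutting along $\alpha$ and capping its two copies with disks gives a ribbon graph with two vertices, $n$ edges, and the same number of faces as $\alpha\cup\beta$. The crossings appear in opposite cyclic orders at these vertices, as in the two supertraces above.

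Wick's rule expresses $\langle F_n\rangle$ as a sum over these matchings. A matching forces the indices to be constant along each component of $\beta$, so the sum over indices gives a factor $\nu$ for each component. By Lemma \ref{lm:faces}, the remaining factor is $1$ if every face contains one of the two corners marked $E$, and $0$ otherwise. The number of faces is odd by \eqref{eq:parity}, so this factor is $1$ exactly when there is one face. The coefficient of $\nu$ is therefore $M_h^*$.

\textbf{Arc pairs.} We can also write
\[ F_{2m}=\sum_{i_1,\dots,i_{2m}}\str(EH_{i_1}\cdots H_{i_{2m}}EH_{i_{2m}}\cdots H_{i_1}). \]
View this vertex as a thin disk around the first arc, with a mark $E$ at each end. Multiplying by $a=\sum_i\str(EH_i)^2$, or by $b=\sum_i\str(E'H_i)^2$, adds two univalent vertices, which we take as the initial and terminal points of the second arc. A matching now produces the second arc and possibly some closed curves, and each of these contributes a factor $\nu$. Thus $\cE(aF_{2m})$ and $\cE(bF_{2m})$ are sums over arc pairs of weights $\omega_a$ and $\omega_b$, given by Lemma \ref{lm:faces}.

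Both weights vanish if some face contains no endpoint. Otherwise $\omega_a=1$, and by parity there are two or four faces. With four faces, $\omega_b=(-1)^2=1$. With two faces, $\omega_b=-1$ if one face contains both ends of the first arc and the other contains both ends of the second, and $\omega_b=0$ otherwise.

It follows that $\omega_a-\omega_b$ vanishes unless there are two faces. When there are two, it is half the number of ways to choose an end of each arc so that the chosen ends lie in different faces. By reversing the orientations of the arcs, we see that each of the four choices of ends is counted $K_m^*$ times in all. Hence $\cE((a-b)F_{2m})=2K_m^*$.

\textbf{Immersed arcs.} Here we do not make the substitution \eqref{eq:subst}. By \eqref{eq:T}, the form $\str(Z'\,TZ)$ is symmetric in $Z$ and $Z'$, and
\[ \str(Z\,TZ)=ap^2-bq^2+2upq+2v\kappa\lambda+2p(\theta\lambda-\bar\theta\kappa)+2q(\eta\lambda-\bar\eta\kappa). \]
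Consequently
\begin{align*}
\cE'\bigl(\str(Z\,TZ)\str(Z'\,TZ')\bigr)
&=2p^2p'^2-2q^2q'^2+4pq\kappa'\lambda'+4p'q'\kappa\lambda\\
&\qquad+4(pp'+qq')(\kappa\lambda'+\kappa'\lambda)\\
&=2\str(ZZ'ZZ').
\end{align*}
Polarizing, we get
\begin{equation}\label{eq:cross}
\cE'\bigl(\str(Z_1\,TZ_2)\str(Z_3\,TZ_4)\bigr)=\str(Z_1Z_3Z_2Z_4)+\str(Z_1Z_4Z_2Z_3).
\end{equation}
The two terms are the two ways in which a strand with edges $Z_1,Z_2$ can cross a strand with edges $Z_3,Z_4$.

Let $H_0,\dots,H_{4r}$ be independent Gaussian supermatrices, also independent of the eight variables. Taking the expectation over these matrices only, \eqref{eq:rules} gives
\[ F_{4r}=\Bigl\langle\str(EH_0)\Bigl(\prod_{i=1}^{4r}\str(H_{i-1}\,TH_i)\Bigr)\str(H_{4r}E)\Bigr\rangle. \]
Now apply $\cE'$ inside the brackets. The $4r$ middle factors are even and linear in the eight variables. So Wick's rule and \eqref{eq:cross} give one term for each immersed arc with $2r$ double points, with the $H_i$ on its successive edges and $E$ at its ends. By Lemma \ref{lm:faces}, this term contributes $1$ if every face contains an end, and $0$ otherwise. The number of faces is odd, so the total is $L_r^*$.
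\end{proof}

\subsection{The Generating Function}

Put
\begin{gather*}
A=1-a,\qquad B=1-b,\qquad V=1-v,\qquad D=AB+u^2,\\
P=\theta\bar\theta,\qquad Q=\eta\bar\eta,\qquad R=\theta\bar\eta+\eta\bar\theta.
\end{gather*}
These elements are even, and $P^2=Q^2=PR=QR=0$, while $R^2=-2PQ$.

\begin{lemma}\label{lm:F}
The series $F=\sum_{t\geq0}F_t$ is given by
\begin{equation}\label{eq:F}
\begin{aligned}
F=\frac BD&+2\sum_{k\geq0}(-1)^k\,\frac{u^{2k}}{V}\left(\frac{(k+1)P}{A^{k+2}B^k}-\frac{kQ}{A^{k+1}B^{k+1}}\right)\\
&+2\sum_{k\geq1}\frac{(-1)^k\,k}{A^{k+1}B^k}\left(\frac{u^{2k-1}R}{V}-\frac{u^{2k-2}PQ}{V^2}\right).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
$F$ is the entry $p$ of the solution of $Z=E+TZ$. The off-diagonal equations give $\kappa=(\theta p+\eta q)/V$ and $\lambda=(\bar\theta p+\bar\eta q)/V$. The diagonal equations then become
\[ (A-2P/V)p-(u+R/V)q=1,\qquad (u+R/V)p+(B+2Q/V)q=0. \]
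With $U=AQ-BP+uR$, this system has determinant $D+2U/V-6PQ/V^2$. Since $U^2=-2DPQ$, Cramer's rule gives
\[ p=\Bigl(B+\frac{2Q}{V}\Bigr)\Bigl(\frac1D-\frac{2U}{VD^2}-\frac{2PQ}{V^2D^2}\Bigr)
=\frac BD+\frac{2(B^2P+u^2Q-uBR)}{VD^2}+\frac{2BPQ}{V^2D^2}. \]
Finally, expand $D^{-2}=\sum_{k\geq0}(-1)^k(k+1)u^{2k}(AB)^{-k-2}$.
\end{proof}

We also need three alternating sums. The first is the classical product formula for ${}_2F_0(k,l;z)\,{}_2F_0(k,l;-z)$ (see Bailey \cite{Bai}); we prove all three together.

\begin{lemma}\label{lm:sums}
Let $k,l$ be indeterminates, let $f_i=(k)_i(l)_i/i!$, and let
\[ \sigma_e(d)=\sum_{i+i'=d}(-1)^{i'}(i-i')^ef_if_{i'}. \]
Then $\sigma_e(d)=0$ if $e+d$ is odd, and
\begin{gather*}
\sigma_0(2j)=(k)_j(l)_j\binom{2j+k+l-1}{j},\qquad
\sigma_1(2j+1)=2(k)_{j+1}(l)_{j+1}\binom{2j+k+l}{j},\\
\sigma_2(2j)=4(k)_{j+1}(l)_{j+1}\binom{2j+k+l-1}{j-1}.
\end{gather*}
\end{lemma}

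\begin{proof}
The vanishing follows by exchanging $i$ and $i'$. Since $(i+1)f_{i+1}=(i+k)(i+l)f_i$, for any function $w$ we have
\[ \sum_{i+i'=d+1}(-1)^{i'}\,i\,w(i')f_if_{i'}=\sum_{i+i'=d}(-1)^{i'}(i+k)(i+l)\,w(i')f_if_{i'}. \]
Apply this with $w(i')=i'$ and $d=2j$, and then with $w=1$ and $d=2j,\,2j+1$. Writing $i$ and $i'$ in terms of $i+i'$ and $i-i'$, we obtain in turn
\begin{align*}
(j+k+l)\,\sigma_2(2j)&=4j(j+k)(j+l)\,\sigma_0(2j),\\
\sigma_1(2j+1)&=2(j+k)(j+l)\,\sigma_0(2j)+\tfrac12\sigma_2(2j),\\
2(j+1)\,\sigma_0(2j+2)&=(2j+k+l+1)\,\sigma_1(2j+1).
\end{align*}
These relations determine the three sequences from $\sigma_0(0)=1$, and the stated expressions satisfy them.
\end{proof}

\subsection{Proof of the Exact Formula}

\begin{lemma}\label{lm:MK}
$M_h^*=M_h$ and $K_m^*=K_m$.
\end{lemma}

\begin{proof}
We first compute $\cE$ on polynomials in $a,b,v$. For this purpose we may take $(x_i)$ and $(y_i/\sqrt{-1})$ to be independent standard normal vectors in $\mathbb{R}^\nu$. Their lengths and the angle between them are independent. The $2i$-th moment of each length is $2^i(\nu/2)_i$, and the $2l$-th moment of the cosine is $(1/2)_l/(\nu/2)_l$. Hence monomials which are odd in $v$ have expectation zero, and
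\[ \langle a^ib^{i'}v^{2l}\rangle=(-1)^{i'+l}\,2^{i+i'+2l}\,(\tfrac12)_l\,(\tfrac\nu2)_l\,(\tfrac\nu2+l)_i\,(\tfrac\nu2+l)_{i'}. \]
For a nonconstant monomial, this gives
\begin{equation}\label{eq:mom}
\cE(a^ib^{i'}v^{2l})=(-1)^{i'+l}\,2^{i+i'}(2l-1)!\,(l)_i(l)_{i'}.
\end{equation}
When $l=0$, this is to be read by writing $(2l-1)!=(2l)!/(2l)$ and cancelling $l$ from the polynomial that follows before setting $l=0$. We use the same convention for $(2k-1)!$ below. Two consequences of \eqref{eq:mom} are
\begin{align}
\cE((a-b)f)&=2d\,\cE(f)&&\text{for $f(a,b,v)$ homogeneous of degree $d\geq1$,}\label{eq:euler}\\
\cE(abv^{2l}f)&=\frac{2l}{2l+1}\,\cE(v^{2l+2}f)&&\text{for $f=f(a,b)$ and $l\geq0$.}\label{eq:ab}
\end{align}

Next we take the expectation over the $\psi_i,\bar\psi_i$ alone. Since $e^{zu}=\prod_i(1+z\psi_i\bar\psi_i)$, the products of $e^{zu}$ with $1,P,Q,R,PQ$ have respective expectations
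\[ (1-z)^\nu,\quad -a(1-z)^{\nu-1},\quad -b(1-z)^{\nu-1},\quad -2v(1-z)^{\nu-1},\quad (ab-v^2)(1-z)^{\nu-2}. \]
In the last four cases the remaining expectation is divisible by $\nu$, so in computing $\cE$ we may set $\nu=0$ in the exponent. Thus, in a product with any polynomial in $a,b,v$, we may make the replacements
\[ u^iP\mapsto -i!\,a,\qquad u^iQ\mapsto -i!\,b,\qquad u^iR\mapsto-2\,i!\,v,\qquad u^iPQ\mapsto(i+1)!\,(ab-v^2). \]

The last parenthesis of \eqref{eq:F} becomes $-(2k-1)!\,\bigl(2v/V+(ab-v^2)/V^2\bigr)$, and both of its terms lose $2k$ in degree. By \eqref{eq:ab}, this may be replaced in each degree by $-(2k-1)!\sum_{l\geq1}v^{2l}$. The $k$-th term of the first sum in \eqref{eq:F} loses $2k+1$ in degree.

As for $B/D$, a positive power of $u$ times a nonconstant monomial in $a,b$ has expectation divisible by $\nu^2$, and the pure powers of $u$ in $B/D$ have even degree. So only the part $1/A$ of $B/D$ contributes to $\cE(F_t)$ for odd $t$, or to $\cE((a-b)F_t)$ for any $t$. In both of these expressions we may therefore replace $F_t$ by
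\begin{equation}\label{eq:reduced}
a^t+\sum_{\substack{2k+2l+d+1=t\\ k,l\geq0,\ d\geq1}}\Phi_{k,l,d}+\sum_{\substack{2k+2l+d=t\\ k,l\geq1,\ d\geq0}}\Psi_{k,l,d},
\end{equation}
where
\begin{align*}
\Phi_{k,l,d}&=2(-1)^k(2k)!\,v^{2l}\left[\frac{kb}{A^{k+1}B^{k+1}}-\frac{(k+1)a}{A^{k+2}B^k}\right]_d,\\
\Psi_{k,l,d}&=-(-1)^k(2k)!\,v^{2l}\left[\frac1{A^{k+1}B^k}\right]_d.
\end{align*}

For $i+i'=d$, the coefficient of $a^ib^{i'}$ in the second bracket is
\[ \frac{(k+1)_i(k)_{i'}}{i!\,i'!}=\frac{d+2k+(i-i')}{2k}\cdot\frac{(k)_i(k)_{i'}}{i!\,i'!}, \]
and its coefficient in the first bracket is $i'-i$ times this. By \eqref{eq:mom},
\begin{align*}
\cE(\Phi_{k,l,d})&=-(-1)^{k+l}\,2^{d+1}(2k-1)!\,(2l-1)!\,\bigl((d+2k)\sigma_1(d)+\sigma_2(d)\bigr),\\
\cE(\Psi_{k,l,d})&=-(-1)^{k+l}\,2^{d}(2k-1)!\,(2l-1)!\,\bigl((d+2k)\sigma_0(d)+\sigma_1(d)\bigr).
\end{align*}
Now use Lemma \ref{lm:sums} and the identity $(2k-1)!\,(k)_{j+1}=(2k)!\,(j+k)!/(2\cdot k!)$, which by our convention also holds for $k=0$. Writing $c=c(j,k,l)$, we find
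\begin{align*}
\cE(\Phi_{k,l,2j})&=-\frac{2j}{2j+k+l}\,c,& \cE(\Psi_{k,l,2j+1})&=-c,\\
\cE(\Phi_{k,l,2j+1})&=-2(2j+2k+1)\,c,& \cE(\Psi_{k,l,2j})&=-\frac{j+k+l}{(2j+2l)(2j+k+l)}\,c.
\end{align*}
Also $\cE(a^t)=2^{t-1}(t-1)!$.

For $t=2h+1$, the terms in the sums of \eqref{eq:reduced} are those of the first row, with $j+k+l=h$. Adding them to $\cE(a^t)$ gives $\cE(F_{2h+1})=M_h$.

For $t=2m$, they are those of the second row, with $j+k+l=m-1$ for $\Phi$ and $j+k+l=m$ for $\Psi$. By \eqref{eq:euler}, the factor $(a-b)/2$ multiplies the value of each term by its degree. This degree is $2m$ for $a^{2m}$ and $d+2l$ for the others. Adding gives $\frac12\cE((a-b)F_{2m})=K_m$. Lemma \ref{lm:three} completes the proof.
\end{proof}

\begin{lemma}\label{lm:L}
$L_r^*=L_r$.
\end{lemma}

\begin{proof}
The functional $\cE'$ sends $P,Q,R,PQ$ to $-1,-1,0,1$. It sends $u^iv^{i'}$ to $i!$ if $i=i'$, and to $0$ otherwise. The contribution of $B/D$ to $\cE'(F_{4r})$ is therefore $\cE'(a^{4r})=(4r)!/(2r)!$. After shifting the index in the second sum of \eqref{eq:F}, the other terms contribute
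\begin{equation}\label{eq:L}
2\sum_{j+k=r-1}(-1)^k(2k)!\;\cE'\left(\left[\frac{k}{(AB)^{k+1}}-\frac{(k+1)B^2}{(AB)^{k+2}}\right]_{4j+2}+\left[\frac{(k+1)(2k+1)B}{(AB)^{k+2}}\right]_{4j}\right).
\end{equation}

Write $a=\xi+\delta$ and $b=\xi-\delta$. Then $\cE'(\xi^i\delta^{i'})$ is $i!$ if $i=i'$, and $0$ otherwise. With $W=1-\xi$, we have $B=W+\delta$ and $AB=W^2-\delta^2$. The first fraction in \eqref{eq:L} has no term in $\delta^{2j+1}$, so it contributes nothing. The coefficient of $\delta^{2j+1}$ in $B^2/(AB)^{k+2}$ is $2\binom rjW^{-2r-1}$, and the coefficient of $\delta^{2j}$ in $B/(AB)^{k+2}$ is $\binom rjW^{-2r-1}$. Since $\cE'(\delta^iW^{-2r-1})=(2r+i)!/(2r)!$, the expectation in \eqref{eq:L} equals
\[ (k+1)\binom rj\frac{(2r+2j)!}{(2r)!}\,\bigl(2k+1-2(2r+2j+1)\bigr). \]
The last factor is $-(2r+6j+3)$. Hence $\cE'(F_{4r})=L_r$, and we conclude by Lemma \ref{lm:three}.
\end{proof}

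Theorem \ref{thm:2} follows from Lemmas \ref{lm:orbits}, \ref{lm:MK} and \ref{lm:L}. \qed

\section{The Growth of $N(g)$}

In this section we deduce Theorem \ref{thm:1}. Put $G=2^{2g-4}(2g-4)!=4^{h-1}(2h-2)!$. For $0\leq s\leq h$ and $j=h-s$, let
\[ t_s=\sum_{k+l=s}\Bigl(\frac{2j}{h+j}+\epsilon_{kl}\Bigr)|c(j,k,l)|, \]
and let $t_s=0$ for $s>h$. Direct substitution gives
\begin{equation}\label{eq:t}
t_0=4^h(2h)!,\qquad t_1=8(h-1)G,\qquad t_2=\Bigl(8-\frac6{h-1}-\frac3h\Bigr)G.
\end{equation}
In particular $M_h=t_1-t_2+t_3-\cdots$.

\begin{lemma}\label{lm:mono}
We have $t_{s+1}\leq t_s$ for all $s\geq2$, and $t_3=O(G/h)$.
\end{lemma}

\begin{proof}
If $j\geq1$ and $j+k+l=h$, then
\begin{equation}\label{eq:ratio}
\frac{|c(j-1,k+1,l)|}{|c(j,k,l)|}=\frac{j(2k+1)}{2(j+l)(h+j)}\leq\frac{2k+1}{2(2j+k+l)}.
\end{equation}
This is always at most $1$, and it is at most $1/2$ if $k\leq l+1$. The same holds with $k$ and $l$ exchanged.

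Let $2\leq s<h$. To each index $(k,l)$ of $t_{s+1}$, assign an index of $t_s$ by lowering its larger entry by one (the first entry, if they are equal). The lowered entry was at least $2$, so $\epsilon_{kl}$ is unchanged, while $2j/(h+j)$ increases. An index $(k,l)$ of $t_s$ is assigned at most twice, and twice only if $|k-l|\leq1$. Hence \eqref{eq:ratio} gives $t_{s+1}\leq t_s$. For $s=2$ the ratios in \eqref{eq:ratio} are $O(1/h)$, so $t_3=O(t_2/h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lm:mono}, $t_1-t_2\leq M_h\leq t_1-t_2+t_3\leq t_1$. Dividing by $4n=4(2h+1)$ and using \eqref{eq:t}, we get
\[ \Bigl(1-\frac5n\Bigr)G\leq\frac{M_h}{4n}\leq\Bigl(1-\frac3n\Bigr)G,\qquad \frac{M_h}{4n}=\Bigl(1-\frac5n+O(n^{-2})\Bigr)G. \]
For even $g$ we have $N(g)=M_h/(4n)$, and we are done.

Suppose $g$ is odd. There are $2^hh!$ arc pairs with $h$ crossings, so \eqref{eq:orbits} and \eqref{eq:covers} give
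\[ 0\leq N(g)-\frac{M_h}{4n}\leq\frac34(2N_2+N_4)\leq3\cdot4^{h-1}h!=\frac{3\,h!}{(2h-2)!}\,G. \]
The right side is $O(G/n^2)$. It is at most $3G/n$ when $h\geq4$, since then $(2h+1)\,h!\leq(2h-2)!$. In the remaining case $g=3$, we have $M_2=60$ and $K_1=2$, so $N(3)=5\leq 8=G$.
\end{proof}

\section{Minima of the Filling Pair Function}

In this section we prove Theorem \ref{thm:3}. We follow the commensurator argument of \cite[\S4]{AH}, and add the observation that the relevant triangle group is maximal. This use of maximality is familiar from the theory of uniform dessins \cite{GTW}. We need three facts about cocompact lattices in $PSL_2(\mathbb{R})$.
\begin{enumerate}
\item The triangle group of signature $(2,4,e)$, with $5\leq e<\infty$, is arithmetic only for $e\in\{5,6,7,8,10,12,18\}$ (Takeuchi \cite{Tak}).
\item The commensurator of a non-arithmetic lattice is discrete (Margulis \cite{Mar}).
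\item A triangle group which is properly contained in another Fuchsian group has, up to order, a signature of the form $(e,e,e')$, $(2,e,2e)$ or $(3,e,3e)$ (Singerman \cite{Sin}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \cite[Theorem 1.3]{AH} and its proof, $\mathcal{B}_g$ consists of the surfaces obtained by realizing the face of a filling graph as a regular right-angled hyperbolic $(8g-4)$-gon. We must show that the surface determines the graph.

Suppose two filling graphs are realized in this way on $\mathbb{H}^2/\Pi$. They lift to two tilings of $\mathbb{H}^2$. The groups $\Delta_1,\Delta_2$ of orientation preserving symmetries of these tilings are triangle groups of signature $(2,4,8g-4)$, and each contains $\Pi$ with finite index. Since $8g-4\geq20$, the three facts above show that each $\Delta_i$ is its own commensurator in $PSL_2(\mathbb{R})$. Both groups therefore equal the commensurator of $\Pi$.

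Each tiling is the Voronoi tiling of the set of points whose stabilizer in this common group has order $8g-4$. So the two tilings coincide, and hence so do the two graphs.
\end{proof}

Theorem \ref{thm:2} does not keep track of the signs of the crossings. In view of the origamis constructed in \cite{AMN}, it is natural to ask:

\begin{question}
Is there a similar formula for the number of orbits of minimally intersecting filling pairs whose algebraic intersection number has a prescribed absolute value?
\end{question}

\end{document}
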